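# Canonical verifications and decidable proof equality in adjoint natural deduction

Claude

*Autonomous unpublished manuscript*

## 1. Known and new results

Jang, Roshal, Pfenning and Pientka [1] prove that every provable sequent of adjoint logic has a *verification*, that is, a long normal deduction. Their proof passes through the sequent calculus. It gives no equation between the verification and the original proof, and no uniqueness statement. They ask for a direct normalization algorithm.

We strengthen their theorem from existence to canonicity. The equality of proofs, written ≡, is full βη-equality, including the strong η-laws for ⊕, ⊗, 1 and ↓.

### Previous results

- For one mode with weakening and contraction, βη-equality with sums is decidable (Ghani [2]; see also [3, 4, 5]). Scherer [6] extended this to the empty type.
- With exponentials but without additives, equality of linear λ-terms is decidable (Barber [7]; Ohta and Hasegawa [8] for ⊸ and !).
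- With additives but without exponentials, Bagnol [9] decides proof equivalence in unit-free MALL. Di Guardia and Laurent [10] analyse equality in full MALL by rule commutations.
- Normalization by evaluation is available for the two-mode calculus LNL (Wood [11]) and for a modal linear calculus without sums (Bernardy and Abel [12]). Later work on adjoint natural deduction treats ordered contexts and mode inference [13].

To my knowledge, no decision procedure was known that combines linear connectives, exponentials and unrestricted extensional sums, even for two modes.

### New results

Call a mode *linear* if it has neither weakening nor contraction, and *structural* if it has both. Let e° be e with every variable occurrence fully η-expanded. The relation ∼, defined in §2, is generated by one rule on verifications, which hoists a match.

**Theorem A.** For every mode structure and all connectives:

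1. β-reduction with permuting conversions preserves typing, is strongly normalizing, and is confluent.
2. The normal form V(e) of e° is a verification of the same sequent as e, and V(e) ≡ e.
3. e ≡ e′ if and only if V(e) ∼ V(e′). On verifications, ≡ and ∼ coincide.

This answers the question in [1]. Part 1 is a routine simulation. Part 3 is the starting point for the main result.

Call a sequent *tame* if each of its positive subformulas has a linear or structural mode, no empty sum occurs, and empty products occur only at modes with weakening. The preorder of modes is unrestricted. Affine and strict modes may carry negative connectives.

**Theorem B (main result).** Equality of proofs is decidable

- (i) for sequents in which no mode has contraction, with all connectives allowed;
- (ii) for tame sequents.

In both cases there is a computable map *can* from proofs to verifications such that can(e) ≡ e, and e ≡ e′ holds exactly when can(e) and can(e′) are identical.

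Apart from the restriction on additive units, (ii) covers every example in [1]: intuitionistic logic, LNL and DILL with additives, intuitionistic subexponential logic, the λI-calculus, S4 and lax logic. Ghani's theorem is the case of one structural mode.

Theorem B cannot be extended to the whole calculus.

**Theorem C.** If some linear mode lies below a structural mode, then ≡ is undecidable. This already holds for sequents that are tame except for one occurrence of the empty sum.

Theorem B does not subsume Scherer's result on the empty type. It also leaves open positive types at affine or strict modes in the presence of contraction.

### The difficulty

Structural matches can be inserted and duplicated freely, so equivalence classes of verifications are infinite. The usual remedy moves each match to a canonical outermost position and merges its copies. That remedy fails for linear matches. Given an unrestricted c : ↑(1⊕1) with 1⊕1 linear, two matches on `force c` can be exchanged but not merged. Such exchanges can also be made conditionally on newly inserted structural matches.

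We show that all but finitely many of these auxiliary matches can be pruned from any proof of equality.

The idea of worlds that record the outcomes of matches comes from [3, 4]. Separating η into insertion, repetition and permutation follows [5]. The induction in Lemma 3 is that of hereditary substitution, due to Watkins, Cervesato, Pfenning and Walker. As I recall, reducing provability to proof equality through an additive unit is an idea of Di Guardia and Laurent, for ⊤ in classical linear logic. Theorem C adapts it.

## 2. The calculus

We use the collapsed typing judgment of [1]. Modes form a preorder, which we take to be finite. Each mode m has a set σ(m) ⊆ {W, C}, and m ≥ k implies σ(m) ⊇ σ(k). A type of mode m is one of:

- an atom;
- a *negative* type A⊸B, &{ℓ:A_ℓ}, or ↑A, where in the last case A has mode ≤ m;
- a *positive* type A⊗B, 1, ⊕{ℓ:A_ℓ}, or ↓A, where in the last case A has mode ≥ m.

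All other components have mode m. Label sets are finite, and 0 = ⊕{}. The *patterns* p of the four positive types are (x,y), (), the ℓ(x), and down x. A family of branches M = (p ⇒ u_p) has one branch per pattern. If c = p[e₁,…/x₁,…], then M·c denotes u_p[e₁,…/x₁,…].

Every judgment Δ ⊢ e : A requires all modes in Δ to be at least the mode of A. The union Δ;Δ′ is defined when all shared variables admit contraction. Δ_W denotes a context all of whose variables admit weakening.

| Premises | Conclusion |
|---|---|
| none | Δ_W; x:A ⊢ x : A |
| Δ, x:A ⊢ e : B | Δ ⊢ λx.e : A⊸B |
| Δ ⊢ e : A⊸B and Δ′ ⊢ e′ : A | Δ;Δ′ ⊢ e e′ : B |
| Δ ⊢ e_ℓ : A_ℓ for all ℓ | Δ ⊢ {ℓ ⇒ e_ℓ} : &{ℓ:A_ℓ} |
| Δ ⊢ e : &{ℓ:A_ℓ} | Δ ⊢ e.ℓ : A_ℓ |
| Δ ⊢ e : A | Δ ⊢ susp e : ↑A |
| Δ ⊢ e : ↑A | Δ_W;Δ ⊢ force e : A |
| Δ ⊢ e : A and Δ′ ⊢ e′ : B | Δ;Δ′ ⊢ (e,e′) : A⊗B |
| none | Δ_W ⊢ () : 1 |
| Δ ⊢ e : A_ℓ | Δ ⊢ ℓ(e) : ⊕{ℓ:A_ℓ} |
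| Δ ⊢ e : A | Δ_W;Δ ⊢ down e : ↓A |
| Δ ⊢ e : A with A positive; mode(A) ≥ mode(C); Δ′, vars(p) ⊢ u_p : C for all p | Δ;Δ′ ⊢ match e (p ⇒ u_p) : C |

Terms carry annotations determining the type, and hence the mode, of each subterm. As in [1], they do not record how contexts are split. Typing is decidable by trying all splittings. We write = for identity up to bound names.

Weakening and substitution are admissible [1]: from Δ ⊢ e : A and Δ′, x:A ⊢ u : C we get Δ;Δ′ ⊢ u[e/x] : C. An unused structural variable can be removed from every context of a derivation. Two further facts are immediate from the rules.

- A variable of mode m occurs free only in subterms of mode ≤ m.
- Each child of a node has mode at least that of the node, unless the node is a `susp`.

A *frame* E is one of □ e, □.ℓ, force □, match □ M. The reductions are:

- **(β)** (λx.u) e → u[e/x]; {ℓ ⇒ e_ℓ}.ℓ → e_ℓ; force (susp e) → e; and match c M → M·c for a positive introduction c.
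- **(π)** E[match e (p ⇒ u_p)] → match e (p ⇒ E[u_p]).

The equality **≡** is the least typed congruence containing β and the laws

> e ≡ λx. e x,  e ≡ {ℓ ⇒ e.ℓ},  e ≡ susp (force e),
>
> **(η⁺)** w[e/z] ≡ match e (p ⇒ w[p/z]).

In η⁺ we require Δ ⊢ e : A with A positive, and Δ′, z:A ⊢ w : C. The equation holds in Δ;Δ′. Taking w = E[match z M] shows that π is contained in ≡.

*Neutrals* s and *verifications* v are the typed terms given by

> s ::= x | s v | s.ℓ | force s
>
> v ::= an introduction applied to verifications | s of atomic type | match s (p ⇒ v_p).

Every type in a verification is a subformula of its sequent.

In a verification w, a variable z of positive type occurs only as a scrutinee. Let w⟨p/z⟩ result from recursively replacing each `match z M` by M·p. This is a verification, and it is the normal form of w[p/z]. **Hoisting** is the step

> w[s/z] ↔ match s (p ⇒ w⟨p/z⟩),

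typed as in η⁺. Let **∼** be the equivalence generated by hoisting steps at arbitrary subderivations. It is contained in ≡. Both relations are stable under weakening and under renamings that may identify structural variables.

From now on we omit contexts that are supplied by the typing rules, substitution and weakening.

## 3. Proof of Theorem A

### Reduction

A β-step preserves typing by substitution and weakening. For π, substitution types each E[u_p]. The result mode of a frame is at most the mode of its hole, so the side condition on the match still holds.

For termination we use the following theorem [14]: the simply typed calculus with →, ∧, ∨ and ⊥ is strongly normalizing under β together with the permutations of all eliminations over ∨-elimination and ⊥-elimination.

Erase modes and encode a tuple as nested pairs ending in the identity on ⊥. Translate ⊸ as →, records as tuples, and ↑A as a one-component tuple. Translate a positive type with n patterns as

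> D₁ ∨ (⋯ ∨ (Dₙ ∨ ⊥)),

where Dᵢ is the tuple type of the variables of the i-th pattern. A match becomes nested cases ending in ⊥-elimination, and its pattern variables become projections.

This translation commutes with substitution, and each β-step becomes at least one β-step. Each frame becomes a nonempty sequence of eliminations, so each π-step becomes at least one permutation. Hence reduction terminates.

The only critical pairs come from E[match c M] and E[match (match e (p ⇒ u_p)) N]. They join at E[M·c] and at match e (p ⇒ match u_p N′) respectively, where N′ applies E to the branches of N. Newman's lemma gives confluence. This proves A.1. Write nf(e) for the normal form.

### Long terms

Call e *long* if nf(e) is a verification. For long terms, write e ≈ e′ if nf(e) ∼ nf(e′).

**Lemma 1.** Long terms are closed under all term formers and under substitution of long terms.

*Proof.* Call a term *saturated* if each variable occurrence heads a sequence of negative eliminations whose result is atomic or is the scrutinee of a match. Verifications are exactly the normal saturated terms. Saturated terms are closed under term formers and substitution.

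They are also closed under reduction. Indeed, a surviving variable occurrence keeps its sequence of eliminations and the match that follows it, if any, up to changes in their components. Now replace the components of the given term by their normal forms and use confluence. ∎

**Lemma 2.** Let w be long, and let e be a long term or a neutral, of positive type. Then w[e/z] ≈ match e (p ⇒ w[p/z]).

*Proof.* We may assume that w and e are normal. If e is neutral, this is a hoisting step. If e is an introduction, the right side reduces to the left.

Otherwise e = match s (q ⇒ e_q). Apply the neutral case to w[match z′ (q ⇒ e_q)/z], and then use induction on e:

> w[e/z] ≈ match s (q ⇒ w[e_q/z]) ≈ match s (q ⇒ match e_q (p ⇒ w[p/z])).

The last term is a π-reduct of the required right side. ∎

**Lemma 3.** On long terms, ≈ is preserved by all term formers and by substitution.

*Proof.* Introductions are immediate. For the rest, by confluence, it suffices to prove the following for verifications v ∼ v′ of a type A. We use induction on A.

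- (a) E[v] ≈ E′[v′], whenever E and E′ are frames of the same form whose components are ∼-related verifications.
- (b) u[v/x] ≈ u′[v′/x], whenever u ∼ u′ are verifications.

*(a)* By transitivity, assume that either v = v′, or they are one step apart and E = E′. Use an inner induction on v.

If the step is at the root, with data w, s and z, apply Lemma 2 to E[w]. If not, v and v′ have the same outer form. When they are matches, permute the frames inward and use the inner hypothesis on the branches. When they are introductions, perform β and use (b) at immediate subformulas of A.

*(b)* Assume that either u = u′, or they are one step apart and v = v′. Use an inner induction on u.

Suppose the step is at the root, with data w, s and z. Then nf(s[v/x]) is a verification if the head of s is x, and a neutral otherwise. Apply Lemma 2 to this term and w[v/x].

Otherwise u and u′ are introductions of the same form, or are a common variable y followed by frames of the same forms. Apply the inner hypothesis to their components. If y = x, finish by applying (a) once per frame, at A and its subformulas. In the other cases normalization is componentwise. ∎

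Define η-expansion by recursion on types:

- η(e) = e at atoms;
- η(e) = λx.η(e η(x)) at ⊸;
- η(e) = {ℓ ⇒ η(e.ℓ)} at &;
- η(e) = susp η(force e) at ↑;
- η(e) = match e (p ⇒ p°) at positive types.

Here ° replaces each variable occurrence x by η(x). By induction on types, η(e) ≡ e, and η(s) is a verification for every neutral s. So e° is long by Lemma 1, and A.2 follows.

**Lemma 4.** For every type A:

- (a) η(e) ≈ e for long e : A.
- (b) K[η(s)] ≈ K[s], if s : A is neutral, K is a sequence of frames, and K[s] is a verification.
- (c) η-expanding variable occurrences of type A in a verification preserves its ≈-class.

*Proof.* Use induction on A. At each type, (c) follows from (b) by induction on the verification and Lemma 3. Atomic types are trivial.

For (a), assume e is normal. If e = match s (q ⇒ e_q), Lemma 2 gives η(e) ≈ match s (q ⇒ η(e_q)), and an inner induction on e applies. If e = λx.u, then η(e) reduces to λx.η(u[η(x)/x]), and we use (a) and (c) at smaller types. For any other introduction, η(e) reduces to the same introduction with expanded components, and we use (a) at smaller types.

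For (b), if K = K′[□ v], then K[η(s)] reduces to K′[η(s v′)], where v′ = nf(η(v)). By (a) at the domain, v′ ∼ v. Now use (b) at the codomain. For a projection or a force, one β-step reduces the claim to (b) at the component type. If K = match □ M, then K[η(s)] reduces to match s (p ⇒ M·p°), and (c) at smaller types applies. ∎

### Proof of A.3

Lemmas 3 and 4(a) give

> (u[e/x])° ≈ u°[e°/x].

So ° sends each β-axiom to an instance of ≈. For the negative η-laws, Lemmas 3 and 4(a) show that both sides translate to terms ≈-related to η(e°). For η⁺, Lemma 2 gives

> (w[e/z])° ≈ w°[e°/z] ≈ match e° (p ⇒ w°[p/z]).

Since η(p) reduces to p°, the last term reduces to the translation of the right side of η⁺.

By Lemma 3, e ≡ e′ therefore implies V(e) ∼ V(e′). The converse follows from A.2. Finally, V(v) ∼ v for each verification v, by induction on v using Lemmas 3 and 4(b). ∎

## 4. Proofs of Theorems B(i) and C

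**Proof of B(i).** Let ‖A‖ be the size of A, and extend this additively to contexts. Let h denote height, with leaves at height 0. Without contraction, merged contexts are disjoint. Rule induction then gives

- h(s) + ‖A‖ ≤ ‖Δ‖ for neutrals Δ ⊢ s : A;
- h(v) ≤ ‖Δ‖ + ‖C‖ for verifications Δ ⊢ v : C.

The match case uses the fact that the types of the variables in a pattern for A have total size less than ‖A‖.

By the subformula property, the sequent has a finite, computable set of verifications. One-step hoisting is decidable: s can be read from the hoisted side, and w is obtained from the other side by replacing some occurrences of s by z. By A.3, equality is reachability in a computable finite graph. ∎

**Proof of C.** Provability in intuitionistic linear logic is undecidable for sequents

> !G₁, …, !Gₙ, P₁, …, P_k ⊢ Q,

where the Pᵢ and Q are atoms and the Gᵢ are built from atoms by ⊸ and binary & [15].

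Let L be a linear mode below a structural mode U. Read these formulas at L, and put A = P₁⊸⋯⊸P_k⊸Q. Let Γ consist of hypotheses ↑Gᵢ at U. By the embedding of DILL [1, §2], the given sequent is provable exactly when Γ ⊢ A is inhabited.

Let tt and ff be the two injections of () into 1⊕1 at U. We claim that Γ ⊢ A is inhabited exactly when

> Γ, f : ↑A ⊸ 0 ⊢ tt ≡ ff : 1⊕1.

Suppose Γ ⊢ a : A. By η⁺, both tt and ff equal the empty match on f (susp a).

Conversely, suppose tt ≡ ff. By A.3 some hoisting step applies, so some verification of this sequent contains a match. By induction from the root, every variable bound in such a verification has a subformula of A or of some Gᵢ as its type. These types are linear and contain no positive connective. Hence every scrutinee has the form f v.

Take an innermost occurrence f v. Since v has mode U, it has no free linear variable, and it does not contain f. Thus Γ ⊢ force v : A. ∎

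## 5. A decidable calculus of flat terms

Fix a tame sequent. From now on all types are among its subformulas. Every match therefore has at least one branch, and its scrutinee is linear or structural.

We first solve a problem in which structural scrutinees are opaque. Section 6 reduces the original problem to this one.

### 5.1 Definitions

A *signature* is a set of symbols. Each symbol B has:

- a positive result type, of some structural mode n;
- a finite list of argument types, of modes ≥ n;
- a group G_B of type-preserving permutations of its arguments.

A *query* is an expression a = B(x₁,…,x_k), taken modulo G_B, whose arguments are variables. Its mode is n, and it has the result type of B in any context of modes ≥ n containing those variables. It is *proper* if the variables are distinct.

A *test* is a node `match a M`. The query is part of the node, and the branches are its children. A *flat term* is a verification or neutral in which all matches with structural scrutinee are tests. All other nodes, including variable leaves and linear matches, are *ordinary*.

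The *anchor* of a test whose query has mode n is its nearest ancestor whose mode is not ≤ n. If there is none, the anchor is ★. An anchor other than ★ is always a `susp` node. It marks the boundary past which the test cannot be hoisted.

A test is *exposed* if its anchor is ★ and all variables of its query are free in the whole term. A term without exposed tests is *guarded*.

A *world* Φ consists of a finite set X_Φ of structural variables and a finite partial function from queries to patterns of their types, all over X_Φ. Its entries a ↦ p are *facts*. No variable occurs twice among the patterns. We use the following notation.

- (Φ, a↦p) adds a fact about a new query. The variables of p are fresh and are added to X_Φ.
- Φ ⊑ Ψ means that Ψ contains the variables and facts of Φ, and the patterns of its additional facts avoid X_Φ.
- Φ|m keeps only the variables and facts of mode ≥ m. This operation preserves ⊑.

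A term of mode r is considered only in worlds with Φ = Φ|r, and X_Φ is then the structural part of its typing context. The rest of the context stays implicit. The *world of a child* of an ordinary node is obtained by adding the structural variables bound there and restricting to the child's mode.

There are three kinds of typed steps, applicable at subterms.

- **(I)** u → match a (p ⇒ u), where u is a flat verification and the patterns are fresh.
- **(L)** match s (p ⇒ w⟨p/z⟩) → w[s/z], where z is linear.
- **(D)** match a M → M·p, provided one of the following holds:
  - this test lies in the p-branch of a test with the same query and anchor;
  - its anchor is ★ and Φ(a) = p.

Let ≃_Φ be the equivalence they generate. Write ≃ when there are no facts and any set of structural variables is allowed. Three properties follow directly from the definitions.

- **(C1)** If Φ ⊑ Ψ, then ≃_Φ is contained in ≃_Ψ.
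- **(C2)** Ordinary nodes of the same form are ≃_Φ-related if their children are related in their respective worlds.
- **(C3)** If u_p and u′_p are related in (Φ, a↦p) for every p, then match a (p ⇒ u_p) ≃_Φ match a (p ⇒ u′_p).

### 5.2 Deleting repeated tests

**Lemma 5.**

- (a) D is terminating and confluent. Write R_Φ(t) for the normal form, and R(t) when there are no facts.
- (b) Suppose t → t′ by I or L. Then either R_Φ(t) = R_Φ(t′), or R_Φ(t) → t* by a step of the same kind, with R(t*) = R_Φ(t′).
- (c) If g and g′ are guarded and g ≃_Φ g′, then g ≃ g′.

*Proof.* (a) Each deletion reduces the number of tests. Deletions at disjoint positions commute. Deleting an outer test either erases an inner deletable test or leaves it deletable with the same outcome, up to the renaming performed. If the outer test was the witness for the inner deletion, its own witness takes over.

If one test has two witnesses, the inner witness is itself deletable using the outer witness, which is a test or a fact. That deletion joins the two results. Newman's lemma now applies.

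(b) First perform all deletions in the context surrounding the step. Either they erase the step, or they rename its structural variables and leave a step of the same kind.

Next normalize its components, namely u in case I and w and s in case L. Here deletions may use Φ and the tests surrounding the step. These deletions can be made on both sides. In case I, make them in each copy of u.

In case L, occurrences of `match z` are not nested. Thus ⟨p/z⟩ only removes ordinary match nodes, selects their branches and renames their variables injectively. It preserves which of the remaining tests repeat one another. Moreover, all nodes of w above z have mode at most that of s, so moving s preserves its anchors.

We obtain R_Φ(t) → t*, where t′ reduces to t* by D. Hence R_Φ(t*) = R_Φ(t′).

If the step inserts a test deletable using Φ, then R_Φ(t*) = R_Φ(t). Otherwise no test of t* is deletable using Φ. Deleting a repetition renames bound variables to bound variables, so it cannot create such a test. Therefore R_Φ(t*) = R(t*).

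(c) By (a) and (b), R_Φ(g) ≃ R_Φ(g′). Deleting repetitions preserves guardedness, so R_Φ(g) = R(g) ≃ g, and likewise for g′. ∎

Call t *reduced* if R(t) = t. For reduced terms, write r ⇝ r′ if r → t* by I or L and R(t*) = r′. By Lemma 5, t ≃ t′ holds exactly when R(t) and R(t′) are connected by a zigzag of ⇝-steps.

### 5.3 Pruning

Take all bound variables distinct. Assign *names* to variables and tests as follows.

- A variable that is free, or bound by an ordinary node, is its own name.
- A test with anchor α and query B(x₁,…,x_k) has name (α, B(ν₁,…,ν_k)), modulo G_B, where νᵢ names xᵢ.
- The i-th variable bound in the j-th branch of a test named ν has name (ν,j,i).

The *depth* of a name is its nesting depth of symbols.

A *cutoff* specifies a set of forbidden symbols, a set of forbidden free structural variables, and a bound d ≤ ∞. A name is *dead* if it mentions something forbidden or has depth greater than d. A test or variable is dead if its name is. A term is *live* if it has no dead test and no dead variable leaf.

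A *run* of a term is obtained by keeping one branch of every match, one field of every nonempty record, and all other children. Kept tests with equal names must keep corresponding branches.

The *weight* of a run is its number of ordinary nodes, or ∞ if it contains a dead variable leaf. Let μ(t) be the maximum weight of a run of t. Let P(t) result from replacing each dead test by its first branch, in a fixed order of labels.

**Lemma 6.** Fix a cutoff.

- (a) t ≃ t′ implies μ(t) = μ(t′).
- (b) In a reduced term r, the tests on any path have distinct names. If μ(r) is finite, r has no dead variable leaf, and each path has at most μ(r) ordinary nodes.
- (c) If r is reduced and μ(r) is finite, then P(r) is well typed, reduced and live. If also r ⇝ r′, then P(r) = P(r′) or P(r) ⇝ P(r′).

*Proof.* (a) For I, a run of the new term contains at most one copy of u. Removing the inserted test gives a run of the old term. Conversely, a run of the old term extends: choose the branch prescribed by a kept test of the same name, or any branch if there is none.

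For D, the repeated test has the same name as its witness. A run containing it must take the branch selected by D. The variables identified by D already have the same names. So runs correspond in both directions.

For L, each run of w contains exactly one occurrence of z. This follows by induction on typing. The variable z cannot be weakened or shared, and it cannot occur in a query. By tameness, it cannot be absorbed by an empty match or an empty record.

A run through either side of L therefore consists of the same data: a selection in s, a pattern p, and a selection in w⟨p/z⟩. The two runs have corresponding nodes and binders. Anchors correspond as in Lemma 5(b). So consistency, deadness and weight are preserved.

(b) Suppose two tests on a path have the same name, and choose this name of least depth. Their arguments have the same names. By minimality they are the same variables. The tests then have the same query and anchor, which contradicts reducedness.

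The choices along any path therefore extend to a choice of branch for every name. So every path lies in a run, and the remaining claims follow.

(c) By (b), dead variables occur only in queries, and those queries belong to dead tests. Pruning removes all of them. The variables bound by a dead test are dead and structural, so they can be removed from the contexts. This preserves typing. Surviving tests keep their queries, anchors and names, so P(r) is reduced and live.

Now let r → t* by I or L, with t* reducing to r′ by D. Every leaf along this sequence is a copy of a leaf of r with a corresponding name, so none is dead. We follow each step through P. A step in a discarded branch becomes an identity. Otherwise:

- An insertion remains an insertion if its test is not dead, and becomes an identity if it is.
- An L-step remains an L-step, with components P(w) and P(s). Deadness is computed in the surrounding term.
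- In a D-step, the test and its witness are both dead or both not dead. If they are not dead, it remains a D-step. If they are dead, both are replaced by their first branches and the renamed variables disappear, so it becomes an identity.

Since P(r′) is reduced, it equals R(P(t*)). This proves (c). ∎

**Proposition 7.** The relation ≃ is decidable. If t ≃ t′, some connecting chain uses only symbols and free structural variables that occur in t or t′.

*Proof.* Forbid all other symbols and free structural variables, and let d bound the depths of the names in t and t′. Then R(t) and R(t′) are live. Also μ(t) ≤ N, where N is the size of t.

Suppose t ≃ t′. By Lemma 6(a), every term in a zigzag from R(t) to R(t′) has μ ≤ N. Apply P to the zigzag. The endpoints are unchanged. All terms become reduced and live, with at most N ordinary nodes on each path. This proves the second claim.

The tests on such a path have distinct names of depth at most d. These names are built from a fixed finite set of symbols and free variables, at most 2N variables bound by ordinary nodes, and at most N+1 anchors. This gives a computable bound on the length of the path.

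Since types range over a fixed finite set, the pruned zigzag lies in a computable finite set of terms.

On this set, ⇝ with the allowed symbols and variables is decidable. There are finitely many possible insertions. In an L-step, each node of w other than z and the matches on z appears in some w⟨p/z⟩. Those matches are not nested and each has a branch, so the size of w is bounded. It remains to test reachability in a finite graph. ∎

In particular, adding symbols or unused structural variables does not change ≃ between old terms.

### 5.4 A signature that names all scrutinees

In this subsection, g ranges over guarded flat neutrals of structural positive type. Their free variables are all structural. Call g *prime* if each of its free variables is free in every term ≃-equivalent to it.

**Lemma 8.** From g one can compute an equivalent prime, using no new symbols or free variables.

*Proof.* For a free variable x, use the cutoff that forbids only x, with d = ∞. Suppose g ≃ g′ and x is not free in g′. Then μ(g) = μ(g′) is finite. Pruning a connecting zigzag gives

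> P(R(g)) ≃ P(R(g′)) = R(g′) ≃ g.

Thus x can be eliminated exactly when μ(g) is finite and P(R(g)) ≃ g. This condition is decidable by Proposition 7, and it is unaffected by enlarging the signature.

Both R and P preserve guardedness. For P, note that the binders of the variables of a surviving test also survive. Eliminate variables in this way until none can be eliminated. ∎

We now construct a signature one symbol at a time, starting from the empty one. Enumerate fairly all g over the symbols created so far. For each, compute an equivalent prime.

If this prime is not equivalent to a bijective renaming of an earlier g_B, create a new symbol B and call the prime g_B. The arguments of B correspond to the free variables of g_B. Let G_B consist of the type-preserving permutations of those variables that preserve the ≃-class of g_B. By Proposition 7, the construction is effective and later symbols do not affect earlier decisions.

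For a proper query a with symbol B, let g_a be the corresponding renaming of g_B. It is well defined up to ≃. Then:

- **(S1)** From any g one can compute a proper query a with g ≃ g_a, whose variables are free in g.
- **(S2)** For proper queries, g_a ≃_Φ g_b implies a = b.

S1 holds by construction. For S2, Lemma 5(c) gives g_a ≃ g_b. Equivalent primes have the same free variables. So a and b have the same symbol B, and their arguments differ by an element of G_B.

## 6. Reduction to flat terms

Let t be a verification or neutral of the original calculus. We define Φ ⊢ t ⇓ u, read "u is a flattening of t in Φ", by three rules.

- **(Ord)** If t is not a match with structural scrutinee, flatten each child in its world and rebuild the node. In particular, x ⇓ x.
- **(Split)** Let t be a verification, and let a ∉ dom Φ be a query over X_Φ whose mode is at least that of t. If (Φ, a↦p) ⊢ t ⇓ u_p for every p, then Φ ⊢ t ⇓ match a (p ⇒ u_p).
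- **(Look)** If s is structural, Φ ⊩ s ↦ p, and Φ ⊢ M·p ⇓ u, then Φ ⊢ match s M ⇓ u.

For s of mode m, the notation **Φ ⊩ s ↦ p** abbreviates the following premises, for some flat neutral g and proper query a:

> Φ|m ⊢ s ⇓ g,  g ≃_{Φ|m} g_a,  Φ(a) = p.

Each rule preserves typing. Derivations are stable under bijective renaming and under adding fresh variables to the world.

**Lemma 9 (uniqueness).** If Φᵢ ⊢ t ⇓ uᵢ and Φᵢ ⊑ Ψ for i = 1,2, then u₁ ≃_Ψ u₂.

*Proof.* Use induction on the sum of the heights of the derivations.

Suppose one derivation, say the first, ends in Split. Then u₁ = match a (p ⇒ u_p).

- If Ψ(a) = p, the variables of p lie outside X_{Φ₁}. Use them as the fresh variables of that premise. Then (Φ₁, a↦p) ⊑ Ψ, and D and the induction hypothesis give u₁ ≃_Ψ u_p ≃_Ψ u₂.
- If a ∉ dom Ψ, the induction hypothesis relates u_p and u₂ in (Ψ, a↦p) for every p. By C3 and I, u₁ ≃_Ψ match a (p ⇒ u₂) ≃_Ψ u₂.

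Otherwise both derivations end in Ord or both end in Look. For Ord, use the induction hypothesis and C2.

For Look, the induction hypothesis on the scrutinee and C1 relate g_{a₁} and g_{a₂} in Ψ|m. By S2, a₁ = a₂. Both derivations therefore use the pattern Ψ(a₁), and the induction hypothesis applies to the selected branch. ∎

**Lemma 10 (existence).** A flattening of t in Φ can be computed. Moreover, Φ ⊩ s ↦ p and Φ ⊑ Ψ imply Ψ ⊩ s ↦ p.

*Proof.* Use induction on the size of t. Ord handles every case except t = match s M with s of structural mode m. In that case, compute Φ|m ⊢ s ⇓ g₀.

Apply Split repeatedly, starting from Φ. At a world Ψ, put g = R_{Ψ|m}(g₀). If g has an exposed test, its query is not in dom Ψ. Its mode is at least m, so we may split on it. By confluence of D, the next g in each branch has fewer tests.

Each branch thus reaches a guarded g. By S1, compute a with g ≃ g_a, and split on a if it has no fact yet.

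At a resulting leaf Ψ, the induction hypothesis supplies a flattening g₁ of s in Ψ|m. By Lemma 9 and Proposition 7, the terms g₁, g₀, g and g_a are all related in Ψ|m. Hence Ψ ⊩ s ↦ Ψ(a). Flatten the selected branch, which is smaller than t, and apply Look.

For the last claim, flatten s in Ψ|m and use Lemma 9 and C1. ∎

**Lemma 11 (invariance).** Let t₁ and t₂ differ by one hoisting step. If Φᵢ ⊢ tᵢ ⇓ uᵢ and Φᵢ ⊑ Ψ, then u₁ ≃_Ψ u₂.

*Proof.* Repeat the induction of Lemma 9. The Split cases are unchanged. So are Ord and Look when the step is below the root, because corresponding premises concern equal terms or terms one step apart.

There remains the case in which neither derivation ends in Split and, up to symmetry,

> t₁ = w[s/z],  t₂ = match s (p ⇒ w⟨p/z⟩).

Let m be the mode of s.

*Case 1: m is structural.* The second derivation ends in Look. Its premises are Φ₂ ⊩ s ↦ p and Φ₂ ⊢ w⟨p/z⟩ ⇓ u₂. By Lemma 9, it suffices to prove the following for all verifications and neutrals w other than z:

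> If Φ ⊩ s ↦ p and Φ ⊢ w⟨p/z⟩ ⇓ u, then Φ ⊢ w[s/z] ⇓ u.

Use induction on the flattening derivation, with an inner induction on the size of w. If z does not occur, there is nothing to prove. If w = match z M, apply the inner hypothesis to M·p and then use Look.

Otherwise reuse the last rule of the derivation and apply the outer hypothesis to its premises. A subterm containing z has mode ≤ m. Restriction to that mode does not affect Φ|m, and extension preserves ⊩ by Lemma 10. So the world of every premise containing z still forces s ↦ p.

*Case 2: m is linear.* By Lemma 9, it suffices to construct equivalent flattenings of t₁ and t₂ in Ψ. Choose Ψ ⊢ w ⇓ w′ and Ψ|m ⊢ s ⇓ s′. The variable z occurs in no structural scrutinee.

Fix p. In the derivation for w, add the structural variables of p to the world, and replace each Ord step for a match on z by its p-premise. The added variables survive all restrictions on the way to that step, because those restrictions are to modes ≤ m. This derives w⟨p/z⟩ ⇓ w′⟨p/z⟩. Hence

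> Ψ ⊢ t₂ ⇓ match s′ (p ⇒ w′⟨p/z⟩).

By L, this flattening is equivalent to w′[s′/z].

Each leaf z ⇓ z in the derivation for w has a world Ψⱼ extending Ψ|m. Replace that leaf by a derivation of Ψⱼ ⊢ s ⇓ sⱼ. This gives a flattening of t₁. By Lemma 9, sⱼ and s′ are related in Ψⱼ. Applying C2 and C3 along the derivation shows that this flattening is also ≃_Ψ-equivalent to w′[s′/z]. ∎

It remains to return from flat terms to the original calculus. The *unfolding* ⌊u⌋ recursively replaces each query with symbol B by ⌊g_B⌋, instantiated at a representative of its argument list. This terminates because g_B uses only earlier symbols.

**Lemma 12.** Unfolding is well defined up to ≡, and u ≃ u′ implies ⌊u⌋ ≡ ⌊u′⌋. If Φ has no facts and Φ ⊢ t ⇓ u, then t ≡ ⌊u⌋.

*Proof.* We prove the first two claims by induction along the construction of the signature. By Proposition 7, equivalences over an initial part of the signature have chains within that part. For a new symbol B, independence of the representative follows from the definition of G_B and the induction hypothesis.

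Steps I and L unfold to hoisting steps. For D, replace the query of the witness and that of the repeated test by one structural variable z. This is well typed because their anchors agree. The two sides of the step then unfold to w[s/z] and w′[s/z], with w⟨p/z⟩ = w′⟨p/z⟩ for every p. Both hoist to the same term.

For the last claim, allow mixed terms, whose structural scrutinees may be queries or neutrals. Count a match on a neutral as an ordinary node. Let ≐_Φ be generated by I, L, D and replacement of a proper query a by g_a. Properties C1–C3 hold for this relation too.

By induction on flattening, Φ ⊢ t ⇓ u implies t ≐_Φ u. The Ord case uses C2, and the Split case uses I and C3. The Look case is

> match s M ≐_Φ match g M ≐_Φ match g_a M ≐_Φ match a M ≐_Φ M·p ≐_Φ u.

When Φ has no facts, each generator of ≐_Φ unfolds to a βη-equality, by the argument above. ∎

### Proof of Theorem B(ii) and of canonicity

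Let e and e′ prove a tame sequent. Let Φ consist of its structural variables, with no facts. By Theorem A and Lemma 10, compute

> Φ ⊢ V(e) ⇓ u  and  Φ ⊢ V(e′) ⇓ u′.

If e ≡ e′, then V(e) and V(e′) are connected by hoisting steps, by A.3. Flatten every term of the chain. Lemmas 9 and 11 give u ≃ u′.

Conversely, if u ≃ u′, then A.2 and Lemma 12 give e ≡ ⌊u⌋ ≡ ⌊u′⌋ ≡ e′.

So e ≡ e′ holds exactly when u ≃ u′, which is decidable by Proposition 7.

Finally, in either case of Theorem B, fix an effective enumeration of the verifications of the sequent. Let can(e) be the first one that is βη-equal to e. It exists by A.2, it is computable because equality is decidable, and it depends only on the βη-class of e. ∎

## References

1. J. Jang, S. Roshal, F. Pfenning, B. Pientka. Adjoint natural deduction. FSCD 2024, LIPIcs 299, article 15. Extended version: arXiv:2402.01428.
2. N. Ghani. βη-equality for coproducts. TLCA 1995.
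3. T. Altenkirch, P. Dybjer, M. Hofmann, P. Scott. Normalization by evaluation for typed lambda calculus with coproducts. LICS 2001.
4. V. Balat, R. Di Cosmo, M. Fiore. Extensional normalisation and type-directed partial evaluation for typed lambda calculus with sums. POPL 2004.
5. S. Lindley. Extensional rewriting with sums. TLCA 2007.
6. G. Scherer. Deciding equivalence with sums and the empty type. POPL 2017. arXiv:1610.01213.
7. A. Barber. *Linear Type Theories, Semantics and Action Calculi*. PhD thesis, University of Edinburgh, 1997.
8. Y. Ohta, M. Hasegawa. A terminating and confluent linear lambda calculus. RTA 2006, LNCS 4098, 166–180, with a correction of November 2006.
9. M. Bagnol. Multiplicative-additive proof equivalence is Logspace-complete, via binary decision trees. *Logical Methods in Computer Science* 13(4), 2017.
10. R. Di Guardia, O. Laurent. Type isomorphisms for multiplicative-additive linear logic. *Logical Methods in Computer Science* 21(4), 2025.
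11. J. Wood. NbE for LNL via adjoint meta-modalities. TYPES 2025, extended abstract.
12. J.-P. Bernardy, A. Abel. Arbitrary functors as modalities in a linear calculus. arXiv:2610.23023.
13. S. Roshal, F. Pfenning. Ordered adjoint logic, arXiv:2605.19112; and Mode inference for substructural adjoint types, arXiv:2611.24984.
14. A. Wojdyga. Short proofs of strong normalization. MFCS 2008. arXiv:0804.2535.
15. Y. Forster, D. Larchey-Wendling. Certified undecidability of intuitionistic linear logic via binary stack machines and Minsky machines. CPP 2019.
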